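\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\loopm}{\mu^{\rm loop}}
\newcommand{\bub}{\mu^{\rm bub}}
\newcommand{\Cp}{{\rm cap}}
\newcommand{\Pf}{\noindent{\bf Proof.} }
\def\endpf{\hfill$\square$\medskip}

\title{Brownian bubbles for arbitrary explorations\\ of the loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We explore a Brownian loop soup in $\R^d$, $d\ge2$, with an arbitrary
increasing family of closed sets. We show that, apart from countably many
times at which the Green's function jumps, the loops are found as a Poisson
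point process of Brownian bubbles rooted at minimal Martin boundary points.
The intensity is given by a Hadamard formula that requires no regularity.
In particular, the theorem of Lawler and Werner on simple curves in the
half-plane extends to all continuous curves in all dimensions $d\ge2$.
\end{abstract}

\section{Introduction}

Many arguments about the Brownian loop soup proceed by letting a set grow
and recording the loops as the set reaches them. The basic result is due to
Lawler and Werner \cite[Theorem 1]{LW}. If the growing set is a simple curve
in the upper half-plane, parametrized by half-plane capacity, then the
recorded loops, mapped back by the Loewner maps, form a Poisson point process
of Brownian bubbles. This identifies the loop soup with the cloud of bubbles
that is attached to SLE in \cite{LSW}. Berestycki and Sauzedde \cite{BS} have
recently proved the conjecture of \cite{LW} that attaching these loops in
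chronological order to SLE$_2$ gives a Brownian path.

The decompositions of the loop measure into bubbles that we know of rely on
conformal maps or on smooth boundaries. For the planar theory, see \cite{LW}
and \cite[Chapter 5]{La}. The closest recent work appears to be that of
Lawler, Viklund, Wang and Wolfram \cite{LVWW}. We have not had access to its
full text; we understand it to concern planar measure-driven
(Loewner--Kufarev) evolutions, and we claim no novelty for that case.
Lupu \cite{Lu} treats dimension one. For $d\ge3$, Jego and Lupu \cite{JL}
construct bubble measures at smooth boundaries, and decompose the loop measure
at the point of the loop closest to a given point. Hadamard's variational
formula for the Green's function, which is the analytic counterpart of these
results, is similarly known for smooth deformations (see e.g. \cite{HN}) and
for Loewner chains \cite{IK}.

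These methods do not apply to a fractal curve in $\R^3$, although the loops
that meet such a curve are central to the study of three-dimensional
loop-erased walk \cite{SS,CLS}. Nor do they apply to a growing planar Cantor
set. We will prove the decomposition with no geometric assumption on the
growing set.

\medbreak

We first need bubbles in an arbitrary open set $\Omega$. If $h\ge0$ is
harmonic in $\Omega$, let $\mu_\Omega(x,h)$ be $h(x)$ times the law of Doob's
$h$-transform of Brownian motion in $\Omega$, started at $x$. We say that
$h\not\equiv0$ has {\em pole} $z$ if these paths have finite lifetime and
converge to $z$. In that case we write $\mu_\Omega(h,x)$ for the time reversal
of $\mu_\Omega(x,h)$, and define the {\em bubble measure}
\begin{equation}\label{bubble}
\beta_\Omega(h)=\frac1{t_\gamma}\int_\Omega
\mu_\Omega(h,x)\oplus\mu_\Omega(x,h)\,dx ,
\end{equation}
where $\oplus$ is concatenation and $t_\gamma$ is the duration of the path.
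This is a measure on loops rooted at $z$ that otherwise stay in $\Omega$.
When $h$ is a Poisson kernel of the half-plane, it is a constant multiple of
the bubble measure of \cite{LSW,LW}. Recall that $h\not\equiv0$ is
{\em minimal} if every harmonic function $k$ with $0\le k\le h$ is a multiple
of $h$. Up to constants, the minimal functions are the points of the minimal
Martin boundaries of the components of $\Omega$.

Now let $D\subset\R^d$, $d\ge2$, be a nonempty open set with a Green's
function (this is automatic if $d\ge3$, and means that the complement is not
polar if $d=2$). An {\em exploration} of $D$ is a family of open sets
$(D_t,t\ge0)$ with $D_0=D$ and $D_t=\bigcup_{s>t}D_s$. The last condition is
only a convention, since every decreasing family of open sets has such a
right-continuous version. For a point $z\in D$ and a path $\gamma$ in $D$, let
\[
\phi(z)=\sup\{t:z\in D_t\},\qquad T(\gamma)=\min_s\phi(\gamma(s))
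\]
be the times at which they are found. Let $G_t$ be the Green's function of
$\frac12\Delta$ in $D_t$, let $\loopm_D$ be the Brownian loop measure in $D$,
and put
\[
J=\{t\in(0,\infty):\loopm_D[T=t]>0\},\qquad I=(0,\infty)\setminus J .
\]
The set $J$ is countable. It consists of the times at which the kernel $G_t$
jumps (Lemma \ref{atoms}).

\begin{theorem}\label{main}
For every exploration of $D$, there are a finite measure $\nu$ on
$\{z\in D:\phi(z)\in I\}$ and a Borel function $(z,x)\mapsto h_z(x)$ such
that, for $\nu$-almost every $z$, $h_z$ is a minimal harmonic function in
$D_{\phi(z)}$ with pole $z$, and such that the following holds.
\begin{itemize}
\item[(i)] For all $0\le s<t$ and all distinct $x,y\in D_t$,
\[
G_s(x,y)-G_t(x,y)=\int_{\{s<\phi\le t\}}h_z(x)h_z(y)\,\nu(dz)
+\sum_{r\in J\cap(s,t]}(G_{r-}-G_r)(x,y).
\]
This determines $(\nu,h)$ up to replacing $\nu(dz)$ and $h_z$ by
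$c(z)^2\nu(dz)$ and $h_z/c(z)$.
\item[(ii)] In a loop soup in $D$ with intensity $\lambda$, almost surely each
loop with $T(\gamma)\in I$ is outside $D_{T(\gamma)}$ at exactly one time.
Root it at that time. Then the pairs $(\gamma(0),\gamma)$ form a Poisson point
process with intensity
\[
\lambda\,\nu(dz)\,\beta_{D_{\phi(z)}}(h_z)(d\gamma).
\]
\item[(iii)] Almost surely, each loop with $T(\gamma)\in J$ is outside
$D_{T(\gamma)}$ at infinitely many times.
\end{itemize}
\end{theorem}

By (iii), the loops that are left out of (ii) are not bubbles, so the
restriction to $I$ cannot be weakened. When the growing set is a curve, no
loop is left out, and only one Martin boundary point is used at each time.

\begin{theorem}\label{curves}
Let $\eta:[0,\infty)\to\R^d$ be any continuous curve and let
$D_t=D\setminus\eta[0,t]$. There are an atomless measure $\alpha$ on
$(0,\infty)$ and, for $\alpha$-almost every $t$, a minimal harmonic function
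$h^t$ in $D_t$ with pole $\eta(t)$, such that
\begin{equation}\label{rankone}
G_s(x,y)-G_t(x,y)=\int_s^t h^r(x)h^r(y)\,\alpha(dr)
\end{equation}
for $s<t$ and distinct $x,y\in D_t$. Root each loop of the soup that meets
$\eta$ at its almost surely unique visit to $\eta(T(\gamma))$. Then the pairs
$(T(\gamma),\gamma)$ form a Poisson point process with intensity
$\lambda\,\alpha(dt)\,\beta_{D_t}(h^t)(d\gamma)$.

If $d\ge3$, $D=\R^d$ and every $D_t$ is connected (for instance if $\eta$ is
simple), one can take $\alpha(0,t]$ to be the Newtonian capacity of
$\eta[0,t]$, with $h^t(x)\sim G_{\R^d}(x,0)$ as $x\to\infty$.
\end{theorem}

The curve may cross itself, leave $D$, or fill space. Both theorems apply, by
conditioning, to random explorations that are independent of the soup. For a
simple curve growing from the boundary of the half-plane, $h^t$ is the Poisson
kernel at the tip and we recover \cite[Theorem 1]{LW}; see
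\S\ref{loewner}.

It is immediate that the loops form a Poisson process when indexed by $T$.
The work lies in identifying the intensity. A boundary point $z$ of a rough
domain can carry many Martin boundary points, and no boundary Harnack
principle is available. We have to show that a loop reaches $z$ and leaves $z$
through the same minimal point, and that this point depends only on $z$.

We obtain this from a decomposition of a Brownian path at the minimum of
$\phi$. Decompositions of this kind go back to Williams \cite{Wi}.
Millar \cite{Mi} proved that, for a continuous function of a strong Markov
process, the paths before and after the last minimum are conditionally
independent given the position and the value of the minimum. Here $\phi$ is
only lower semicontinuous, and we need to show that both halves are
$h$-processes for one and the same minimal $h$. The main step is
Lemma \ref{level}, in which Doob's maximal inequality is applied in the
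exploration time $t$ rather than in the time of the path.

Section 2 fixes notation. Section 3 collects the properties of bridges and
bubbles that we use. The decomposition at the minimum is proved in Section 4,
and the two theorems are deduced from it in Section 5.

\section{Notations}

A path is a continuous map $\gamma:[0,t_\gamma]\to\R^d$, and $\gamma^R$ is its
time reversal. We write $\gamma[s,s']$ both for a subpath, with time shifted
to start at $0$, and for its range. Reversal and concatenation act on measures
by taking images, and $m[F]$ means $\int F\,dm$. Under $\E^x$, $B$ is a
standard Brownian motion started at $x$. For an open set $U$, $\tau_U$ is the
first time $s\ge0$ at which a path is outside $U$, and $U\Subset\Omega$ means
that $\overline U$ is a compact subset of $\Omega$. Green's functions and
harmonic functions of an open set are extended by zero outside it.

A Borel set is polar if Brownian motion almost surely avoids it at all
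positive times. Points are polar, and polar sets have zero Lebesgue measure.
For a kernel $K$, put $\langle m,Km'\rangle=\iint K\,dm\,dm'$. A measure $m$
on $D$ has finite energy if $\langle m,G_Dm\rangle<\infty$. We use three
classical facts (see \cite{Do,PS} and \cite[Chapter 4]{FOT}).
\begin{itemize}
\item[(F1)] A Borel subset of $D$ is polar if and only if it is null for every
measure of finite energy.
\item[(F2)] If $\Omega$ is open, then from every $z\notin\Omega$ outside a
polar set, Brownian motion almost surely visits $\R^d\setminus\Omega$ at
arbitrarily small positive times.
\item[(F3)] If $\Omega'\subset\Omega\subset D$ are open, the kernel
$G_\Omega-G_{\Omega'}$ is positive semidefinite on the linear span of the
measures of finite energy.
\end{itemize}
The last fact holds because $G_\Omega m$ is the orthogonal projection of
$G_Dm$ on the Dirichlet space of $\Omega$.

For an exploration, $D_t=\{\phi>t\}$. Hence $\phi:D\to(0,\infty]$ is lower
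semicontinuous, the minimum that defines $T(\gamma)$ is attained, and
$T(\gamma)>t$ if and only if $\gamma\subset D_t$.

\section{Bridges and bubbles in an open set}

In this section $\Omega$ is any open set with a Green's function.

\subsection{Paths between interior points}

Let $\mu(x,y;r)$ be the law of the Brownian bridge of duration $r$ from $x$
to $y$, multiplied by the heat kernel. As in \cite{LW}, $\mu_\Omega(x,y)$ is
the restriction of $\int_0^\infty\mu(x,y;r)\,dr$ to paths contained in
$\Omega$. Its mass is $G_\Omega(x,y)$, its reversal is $\mu_\Omega(y,x)$, and
\begin{equation}\label{free}
\int\mu_\Omega(x,y)[F]\,dy=\E^x\Big[\int_0^{\tau_\Omega}F(B[0,r])\,dr\Big].
\end{equation}
The Markov property gives the cutting formula
\begin{equation}\label{cut}
\mu_\Omega(x,y)\Big[\int_0^{t_\gamma}F(\gamma[0,s],\gamma[s,t_\gamma])\,ds\Big]
=\int_\Omega\big(\mu_\Omega(x,z)\otimes\mu_\Omega(z,y)\big)[F]\,dz .
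\end{equation}
The strong Markov property gives, for $x\in U\Subset\Omega$ and
$y\notin\partial U$,
\begin{multline}\label{exit}
\mu_\Omega(x,y)\big[F(\gamma[0,\tau_U])F'(\gamma[\tau_U,t_\gamma]);\,
\gamma\not\subset U\big]\\
=\E^x\big[F(B[0,\tau_U])\,\mu_\Omega(B_{\tau_U},y)[F']\big].
\end{multline}

The loop measure is $\loopm_\Omega=t_\gamma^{-1}\int\mu_\Omega(x,x)\,dx$,
viewed as a measure on unrooted loops. The loop soup with intensity $\lambda$
is the Poisson process with intensity $\lambda\loopm_\Omega$. By (\ref{cut}),
\begin{equation}\label{twopiece}
t_\gamma^2\,\loopm_\Omega=\iint\mu_\Omega(x,y)\oplus\mu_\Omega(y,x)\,dx\,dy .
\end{equation}

\subsection{Paths to the boundary}

Let $h\ge0$ be harmonic in $\Omega$. The measure $\mu_\Omega(x,h)$ has mass
$h(x)$. It is carried by continuous paths $\gamma:[0,t_\gamma)\to\Omega$, with
$t_\gamma\le\infty$, that are not contained in any compact subset of $\Omega$.
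It is characterized among such measures by
\begin{equation}\label{hpath}
\mu_\Omega(x,h)[F(\gamma[0,\tau_U])]=\E^x[F(B[0,\tau_U])\,h(B_{\tau_U})],
\qquad x\in U\Subset\Omega ,
\end{equation}
and it is enough to check this along a sequence of sets $U$ that increases to
$\Omega$. It is additive in $h$, and (\ref{cut}) holds with $h$ in place of
$y$. See \cite{Do} for these facts.

The precise meaning of ``$h$ has pole $z$'' is that $h\not\equiv0$ and that,
for almost every $x$, $\mu_\Omega(x,h)$-almost every path has
$t_\gamma<\infty$ and tends to $z$. We then set $\gamma(t_\gamma)=z$.

The next lemma recovers a harmonic function from the behaviour of its paths
near their end. It is a simple case of Doob's boundary limit theory, and is
all that we need from that theory.

\begin{lemma}\label{identify}
Let $f>0$ be a bounded continuous function on $\Omega$ with
$G_\Omega f<\infty$. Let $\chi:\Omega\to[0,1]$ be Borel and put
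$w=G_\Omega(\chi f)/G_\Omega f$. Let $k\ge0$ be harmonic in $\Omega$ with
$\int fk<\infty$, and let $Q=\int f(x)\mu_\Omega(x,k)\,dx$. Suppose that there
is a constant $c$ such that $Q$-almost every path has finite lifetime and
satisfies $w(\gamma(s))\to c$ as $s\uparrow t_\gamma$. Then
$\int\chi fk=c\int fk$.
\end{lemma}

\Pf For $q>0$ let $k_q(y)=\mu_\Omega(y,k)[qe^{-qt_\gamma}]$. Two applications
of the cutting formula give
\begin{align*}
Q\Big[\int_0^{t_\gamma}w(\gamma(s))\,qe^{-q(t_\gamma-s)}ds\Big]
&=\int (G_\Omega f)\,w\,k_q=\int G_\Omega(\chi f)\,k_q\\
&=\int\chi(x)f(x)\,\mu_\Omega(x,k)[1-e^{-qt_\gamma}]\,dx .
\end{align*}
Let $q\to\infty$ and use dominated convergence.
\endpf

\subsection{Bubbles}

Suppose that $h$ has a pole, and define $\beta_\Omega(h)$ by (\ref{bubble}).
Note that $\beta_\Omega(ch)=c^2\beta_\Omega(h)$. Measures of this type, on
paths that come from and return to the Martin boundary, go back to Hunt's
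approximate Markov chains \cite{Hu}.

\begin{lemma}\label{bubblecut}
We have
\begin{equation}\label{bub2}
t_\gamma^2\,\beta_\Omega(h)
=2\iint\mu_\Omega(h,x)\oplus\mu_\Omega(x,y)\oplus\mu_\Omega(y,h)\,dx\,dy ,
\end{equation}
and for every $F\ge0$,
\begin{equation}\label{bub1}
\beta_\Omega(h)\Big[\int_0^{t_\gamma}F(\gamma[0,s],\gamma[s,t_\gamma])\,ds\Big]
=\int\big(\mu_\Omega(h,x)\otimes\mu_\Omega(x,h)\big)[F]\,dx .
\end{equation}
\end{lemma}

\Pf Let $N$ be the measure on pairs $(\gamma,s)$ obtained from
$\int\mu_\Omega(h,x)\otimes\mu_\Omega(x,h)\,dx$ by concatenating the two paths
and recording the junction time. Its first marginal is
$t_\gamma\beta_\Omega(h)$. Define in the same way a measure $N_2$ on triples
$(\gamma,s,s')$ with $s<s'$, from the three paths in the double integral of
(\ref{bub2}). Consider $N'=N(d\gamma,ds)\,1_{\{0<s'<t_\gamma\}}ds'$. Cutting
the second path shows that $N'=N_2$ on $\{s<s'\}$. Cutting the first path
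shows that on $\{s'<s\}$, $N'$ is $N_2$ with the two times exchanged.
Forgetting the times gives (\ref{bub2}). Moreover $N'$ is symmetric in
$(s,s')$, so that
$N'[\Phi(\gamma,s')/t_\gamma]=N'[\Phi(\gamma,s)/t_\gamma]=N[\Phi]$ for all
$\Phi\ge0$. This is (\ref{bub1}).
\endpf

In particular the occupation measure of $\beta_\Omega(h)$ is $h(x)^2dx$, so
$\beta_\Omega(h)$ is $\sigma$-finite.

\section{Decomposition at the minimum}

We now fix an exploration of $D$. We also fix a continuous, bounded,
integrable function $f>0$ on $D$ such that $G_Df$ is bounded and
$\int f\,G_Df=1$. A rapidly convergent sum of compactly supported functions
will do. Define
\[
M_z=\int\mu_D(z,y)f(y)\,dy,\qquad \PP=\int f(x)M_x\,dx,\qquad u_t=G_tf .
\]
Then $M_z[T>t]=u_t(z)$, and $u_t$ is positive and continuous on $D_t$. The
measure $\PP$ is a probability measure, invariant under time reversal. We
write $X$ for a path with law $\PP$, $\zeta$ for its duration, and $T=T(X)$.

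Let $\sigma$ be a constant time or the exit time of an open set. By
(\ref{free}), $M_x[\sigma=t_\gamma]=0$ and
\begin{equation}\label{markov}
M_x\big[F(\gamma[0,\sigma])F'(\gamma[\sigma,t_\gamma]);\,\sigma<t_\gamma\big]
=\E^x\big[F(B[0,\sigma])\,M_{B_\sigma}[F'];\,\sigma<\tau_D\big].
\end{equation}

\subsection{Uniqueness of the minimum}

\begin{lemma}\label{atoms}
Let $0<t<\infty$. Then $t\in I$ if and only if $\PP[T=t]=0$, that is, if and
only if $s\mapsto\int f\,G_sf$ is continuous at $t$. In that case, for every
$z\in D$, $M_z$-almost every path with $T=t$ is in $D_t$ at all positive
times. In particular $M_z[T=t]=0$ unless $\phi(z)=t$.
\end{lemma}

\Pf Let $j(x,y)=\mu_D(x,y)[T=t]=j(y,x)$. Then $\PP[T=t]=0$ if and only if
$j=0$ almost everywhere. If a loop in (\ref{twopiece}) has $T=t$, then so does
one of its two pieces. Hence $j=0$ a.e. implies $t\in I$. Conversely,
(\ref{twopiece}) gives $\{T=t\}$ a mass of at least $\iint j^2$. Since
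$\PP[T>s]=\int f\,G_sf$, the first statement follows.

If $t\in I$, then $M_y[T=t]=0$ for almost every $y$. By (\ref{markov}), for
every $z$ and every rational $\epsilon>0$,
$M_z[\epsilon<t_\gamma,\ T(\gamma[\epsilon,t_\gamma])=t]=0$. This gives the
remaining statements.
\endpf

The law of $T$ under $M_z$ can still have an atom at $\phi(z)\in I$, for
instance when $z$ is the tip of a thin spike. For each value of $\phi$ such
points form a polar set, but there are uncountably many values to consider.

\begin{lemma}\label{polar}
The set $\Sigma=\{z\in D:\phi(z)\in I,\ M_z[T=\phi(z)]>0\}$ is polar.
\end{lemma}

\Pf Let $m$ be a finite measure of finite energy carried by the Borel set
$\Sigma$. By (F1), it suffices to show that $m=0$. By Lemma \ref{atoms},
(\ref{free}) and (F2), each set $\Sigma\cap\{\phi=t\}$ is polar, hence
$m$-null. Therefore $\phi(z)\ne\phi(z')$ for $m\otimes m$-almost every
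$(z,z')$.

Let $t_i=i2^{-n}$, let $\Delta_i=G_{t_i}-G_{t_{i+1}}$, and let $m_i$ be the
restriction of $m$ to $\{t_i<\phi\le t_{i+1}\}$. On this set $u_{t_{i+1}}=0$,
so $M_z[T=\phi(z)]\le u_{t_i}(z)=\Delta_if(z)$. By (F3) and the
Cauchy--Schwarz inequality,
\begin{align*}
\int M_z[T=\phi(z)]\,m(dz)
&\le\sum_i\langle m_i,\Delta_if\rangle
\le\Big(\sum_i\langle f,\Delta_if\rangle\Big)^{1/2}
\Big(\sum_i\langle m_i,\Delta_im_i\rangle\Big)^{1/2}\\
&\le\Big(\iint_{|\phi(z)-\phi(z')|\le2^{-n}}G_D(z,z')\,m(dz)\,m(dz')\Big)^{1/2}.
\end{align*}
We used $\sum_i\langle f,\Delta_if\rangle\le1$ and $\Delta_i\le G_D$. The last
expression tends to $0$ as $n\to\infty$, by dominated convergence. The
integrand on the left is positive on $\Sigma$, so $m=0$.
\endpf

Let $A$ be the event $\{T\in I\}$. On $\{T<\infty\}$, let $\rho$ be the first
time at which $\phi(X_s)=T$, and let $Z=X_\rho$. On $\{T=\infty\}$, put
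$\rho=\zeta$.

\begin{lemma}\label{unique}
Almost surely on $A$, we have $0<\rho<\zeta$, and $X_s\in D_T$ for all
$s\ne\rho$.
\end{lemma}

\Pf For $z\notin\Sigma$, and hence for almost every $z$, the law of $T$ under
$M_z$ has no atom in $I$. By (\ref{cut}),
\begin{multline*}
\EE\Big[\int_0^\zeta1\{T(X[0,s])=T(X[s,\zeta])\in I\}\,ds\Big]\\
=\int(M_z\otimes M_z)[T(\gamma)=T(\gamma')\in I]\,dz=0 .
\end{multline*}
So on $A$ the minimum is almost surely attained only once. Also
$\PP[A,\rho=0]=\int_\Sigma f(z)M_z[T=\phi(z)]\,dz=0$, and time reversal
excludes $\rho=\zeta$.
\endpf

\subsection{Three martingales}

On $\{T<\infty\}$, let $(a_n,b_n]$ be the dyadic interval of length $2^{-n}$
that contains $T$. Let $\sigma_n$ be the exit time of $X$ from $D_{b_n}$, and
let $Z_n=X_{\sigma_n}$. On $\{T=\infty\}$, put $b_n=\infty$ and
$\sigma_n=\zeta$. The times $\sigma_n$ increase and are at most $\rho$. Their
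limit is $\rho$, because $\phi(Z_n)\le b_n$ and $\phi$ is lower
semicontinuous. It follows that the $\sigma$-fields
\[
\G_n=\sigma(b_n,X[0,\sigma_n])\quad\hbox{increase to}\quad\G=\sigma(X[0,\rho]).
\]
Note that $T$ and $A$ are $\G$-measurable.

Let $(a,b]$ be a dyadic interval and $\sigma=\tau_{D_b}$. Up to a null set,
$\{a<T\le b\}=\{\sigma<\zeta,\ X[\sigma,\zeta]\subset D_a\}$, and on this
event $T=T(X[\sigma,\zeta])$. By (\ref{markov}), on $\{T<\infty\}$ the
conditional law of $X[\sigma_n,\zeta]$ given $\G_n$ is therefore
\begin{equation}\label{cond}
\frac1{u_{a_n}(Z_n)}\int\mu_{D_{a_n}}(Z_n,y)f(y)\,dy .
\end{equation}

Fix a Borel function $\chi:D\to[0,1]$. Put $w_t=G_t(\chi f)/u_t$, which is a
continuous function from $D_t$ to $[0,1]$, and
\[
W=\chi(X_\zeta),\qquad W_n=\EE[W\mid\G_n],\qquad W_\infty=\EE[W\mid\G].
\]
Then $W_n\to W_\infty$ almost surely and in $L^2$. By (\ref{cond}),
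$W_n=w_{a_n}(Z_n)$ on $\{T<\infty\}$. We will also use that
\begin{equation}\label{leftcont}
\hbox{for $t\in I$,\quad $w_s\to w_t$ locally uniformly in $D_t$ as
$s\uparrow t$.}
\end{equation}
Indeed, $u_s\downarrow u_t$ in $D_t$ by Lemma \ref{atoms}, the convergence is
locally uniform by Dini's theorem, and
$0\le G_s(\chi f)-G_t(\chi f)\le u_s-u_t$.

The first step is to replace $a_n$ by $T$ in $w_{a_n}(Z_n)$. This does not
follow from (\ref{leftcont}), because $Z_n$ tends to the boundary of $D_T$.

\begin{lemma}\label{level}
Almost surely on $A$, $Z_n\in D_T$ for all $n$. Moreover
\[
\EE\big[(w_T(Z_n)-W_n)^2;A\big]\le4\,\EE\big[(W_\infty-W_n)^2\big].
\]
\end{lemma}

\Pf By Lemma \ref{polar}, $X$ almost surely avoids $\Sigma$. By (\ref{cond}),
the event $\{T=\phi(Z_n)\in I\}$ then has probability zero. This is the first
claim.

Fix $n$. Let $\mathcal H_t$ be generated by $\G_n$ and the events $\{T>s\}$,
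$s\le t$. This is a filtration with
$\G_n=\mathcal H_0\subset\mathcal H_t\subset\G$. Consider the martingale
\[
N_t=\EE[W\mid\mathcal H_t]=\EE[W_\infty\mid\mathcal H_t].
\]
The $\sigma$-fields $\mathcal H_t$ and $\G_n$ have the same trace on
$\{T>t\}$. Hence, by (\ref{cond}), almost surely on
$\{a_n\le t<T<\infty\}$,
\[
N_t=\frac{\EE[W1_{\{T>t\}}\mid\G_n]}{\PP[T>t\mid\G_n]}=w_t(Z_n).
\]
Let $t$ increase to $T$ through the rationals, with $n$ still fixed. By
(\ref{leftcont}), almost surely on $A$,
\[
|w_T(Z_n)-W_n|\le\sup_{t\in\mathbb Q_+}|N_t-N_0| .
\]
Doob's $L^2$ inequality completes the proof.
\endpf

We can now compare the two sides of the minimum.

\begin{lemma}\label{twosides}
Almost surely on $A$,
\[
\lim_{s\uparrow\rho}w_T(X_s)=\lim_{s\downarrow\rho}w_T(X_s)=W_\infty .
\]
\end{lemma}

\Pf Let $\mathcal F_r$ be generated by the path
$X[0,(r\vee\rho)\wedge\zeta]$. This path determines $T$ and $\rho$, so
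$(\mathcal F_r)$ is a filtration, and $\mathcal F_0=\G$. Let
$L_r=\EE[W\mid\mathcal F_r]$, and write $S_r=T(X[0,r])$ when $r<\zeta$. By
Lemma \ref{unique}, up to a null set,
\[
A\cap\{\rho<r<\zeta\}=\{r<\zeta,\ S_r\in I,\ X[r,\zeta]\subset D_{S_r}\}.
\]
On this event $S_r=T$, and (\ref{markov}) at time $r$ gives $L_r=w_T(X_r)$.

Almost surely, a bounded martingale has right limits along the rationals at
all times. Since $s\mapsto w_T(X_s)$ is continuous on $(\rho,\zeta]$, the
limit $w^+=\lim_{s\downarrow\rho}w_T(X_s)$ exists almost surely on $A$. The
times $\rho_j=2^{-j}(\lfloor2^j\rho\rfloor+1)$ are $\G$-measurable and take
countably many values, so $\EE[L_{\rho_j}\mid\G]=W_\infty$. Letting
$j\to\infty$ gives
\begin{equation}\label{mean}
\EE[w^+1_A\mid\G]=W_\infty1_A .
\end{equation}

By time reversal, $w^-=\lim_{s\uparrow\rho}w_T(X_s)$ also exists almost surely
on $A$, and $w^-1_A$ has the same law as $w^+1_A$. By Lemma \ref{level},
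$\sigma_n<\rho$ and $w_T(Z_n)\to W_\infty$ in probability on $A$. Hence
$w^-=W_\infty$ on $A$. Together with (\ref{mean}), this gives
\[
\EE[(w^+-w^-)^2;A]=\EE[(w^+)^2;A]-\EE[(w^-)^2;A]=0 .
\]
\endpf

Finally we show that the common limit depends only on the point $Z$.

\begin{lemma}\label{point}
We have $\EE[(w_{a_n}(Z)-W_\infty)^2;A]\to0$. In particular, on $A$,
$W_\infty$ is almost surely equal to a Borel function of $Z$.
\end{lemma}

\Pf On $\{T<\infty\}$, let $Y^n_s=w_{a_n}(X_{\sigma_n+s})$ if
$\sigma_n+s<\zeta$, and $Y^n_s=W$ otherwise. By (\ref{cond}) and the Markov
property, conditionally on $\G_n$ this is a right-continuous martingale with
values in $[0,1]$, started at $W_n$. Let $\pi_n=\PP[A\mid\G_n]$. It vanishes
on $\{T=\infty\}$ and tends to $1_A$ in $L^1$. For $\epsilon>0$, Doob's
inequality, applied conditionally on $\G_n$, gives
\[
\EE\Big[\pi_n\sup_{s\le\epsilon}(Y^n_s-W_n)^2\Big]
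\le4\,\EE\big[\pi_n(Y^n_\epsilon-W_n)^2\big].
\]
On $A$ we have $w_{a_n}(Z)=Y^n_{\rho-\sigma_n}$, and
$\rho-\sigma_n\le\epsilon$ for large $n$. On $A\cap\{\rho+\epsilon<\zeta\}$ we
have $X_{\rho+\epsilon}\in D_T$, so
$Y^n_\epsilon\to w_T(X_{\rho+\epsilon})$ by (\ref{leftcont}). Therefore
\begin{multline*}
\limsup_{n\to\infty}\EE[(w_{a_n}(Z)-W_\infty)^2;A]\\
\le4\,\EE[(w_T(X_{\rho+\epsilon})-W_\infty)^2;\,A,\ \rho+\epsilon<\zeta]
+4\,\PP[A,\ \zeta\le\rho+\epsilon].
\end{multline*}
By Lemmas \ref{unique} and \ref{twosides}, the right side tends to $0$ with
$\epsilon$. The last statement follows because $a_n$ is a function of
$T=\phi(Z)$.
\endpf

\subsection{The law of the two halves}

Define $\nu(dz)=\PP[A,\ Z\in dz]$. By Lemma \ref{atoms}, the image of $\nu$
under $\phi$ has no atoms.

\begin{proposition}\label{williams}
There is a Borel function $(z,x)\mapsto h_z(x)$ such that, for $\nu$-almost
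every $z$, $h_z$ is a minimal harmonic function in $D_{\phi(z)}$ with pole $z$
and $\int fh_z=1$, and such that the following holds. Let
$Q_z=\int f(x)\mu_{D_{\phi(z)}}(x,h_z)\,dx$. Then on $A$, the law of
$(Z,X[0,\rho],X[\rho,\zeta]^R)$ is $\nu(dz)\,Q_z\otimes Q_z$. Moreover, for
each $\chi$, for $\nu$-almost every $z$ and $Q_z$-almost every $\gamma$,
\begin{equation}\label{limit}
\lim_{s\uparrow t_\gamma}w_{\phi(z)}(\gamma(s))=\int\chi fh_z .
\end{equation}
\end{proposition}

\Pf We first construct $h_z$. On $\{T<\infty\}$ let
\[
k_n=G_{a_n}(\cdot,Z_n)/u_{a_n}(Z_n).
\]
This function is nonnegative, satisfies $\int fk_n=1$, and is harmonic in
$D_{b_n}$. The sets $D_{b_n}$ increase to $D_T$. By the mean value property,
the sequence $(k_n)$ is eventually bounded on each compact subset of $D_T$.
So every subsequence has a further subsequence that converges locally
uniformly in $D_T$.

For each dyadic cube $C$, (\ref{cond}) gives
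$\int_Cfk_n=\PP[X_\zeta\in C\mid\G_n]$. This converges almost surely. By
Lemma \ref{point}, its limit on $A$ is $p_C(Z)$ for some Borel function $p_C$.
These numbers determine the subsequential limits. Hence, almost surely on
$A$, $k_n$ converges locally uniformly in $D_T$ to a harmonic function. This
function is $h_Z$, where
\[
h_z(x)=1_{\{x\in D_{\phi(z)}\}}\,
\limsup_{j\to\infty}\frac{p_{C_j(x)}(z)}{\int_{C_j(x)}f}
\]
and $C_j(x)$ is the dyadic cube of side $2^{-j}$ that contains $x$.

Next we find the conditional law of $X[\rho,\zeta]^R$ given $\G$. Let
$U\Subset D$ be a finite union of open balls with rational centres and radii,
and let $F$ be bounded. Let $\Phi=F(X^R[0,\tau_U])$ if $X^R$ starts in $U$ and
leaves $U$, and $\Phi=0$ otherwise. On the $\G_n$-measurable event
$\{T<\infty,\ U\Subset D_{b_n}\}$, the variable $\Phi$ depends only on
$X[\sigma_n,\zeta]$. On this event, (\ref{cond}), reversibility and
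(\ref{exit}) give
\[
\EE[\Phi\mid\G_n]=\int_Uf(y)\,\E^y[F(B[0,\tau_U])\,k_n(B_{\tau_U})]\,dy .
\]
Let $n\to\infty$. By (\ref{hpath}), almost surely on
$A\cap\{U\Subset D_T\}$,
\[
\EE[\Phi\mid\G]=Q_Z[F(\gamma[0,\tau_U]);\,\gamma(0)\in U].
\]
This holds simultaneously for all such $U$ and for a countable determining
class of functionals $F$. By Lemma \ref{unique}, $X[\rho,\zeta]^R$ stays in
$D_T$ until its final time, when it reaches $Z\notin D_T$. Its conditional law
given $\G$ is therefore $Q_Z$. In particular, for $\nu$-almost every $z$,
$\int fh_z=1$ and $h_z$ has pole $z$.

It follows that the law of $X[\rho,\zeta]^R$ on $A$ is $\int Q_z\,\nu(dz)$. By
time reversal this is also the law of $X[0,\rho]$ on $A$. Since $Z$ is the
endpoint of $X[0,\rho]$, the joint law is as stated. We also get
$W_\infty=\int\chi fh_Z$ on $A$, so (\ref{limit}) follows from
Lemma \ref{twosides}.

It remains to prove minimality. Fix $z$ such that $h_z$ has the properties
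just proved, with (\ref{limit}) valid for $\chi=1_C$ for all dyadic cubes $C$.
Let $k$ be harmonic in $\Omega=D_{\phi(z)}$ with $0\le k\le h_z$. By
additivity, $\mu_\Omega(x,k)\le\mu_\Omega(x,h_z)$. So Lemma \ref{identify}
applies to $k$, and gives $\int_Cfk=(\int_Cfh_z)(\int fk)$ for all $C$. Hence
$k=(\int fk)\,h_z$.
\endpf

\noindent{\bf Remark.} Lemma \ref{point} describes $h_z$ directly. After
integration against $\chi f$, the functions $G_t(\cdot,z)/u_t(z)$ converge to
$h_z$ in $\nu$-measure, as $t$ increases to $\phi(z)$ along its dyadic
approximations. Thus $h_z$ is the normalized Green's function with
singularity at $z$, taken just before $z$ is removed.

\section{From paths to loops}

Dividing the law in Proposition \ref{williams} by $f(X_0)f(X_\zeta)$, we
obtain
\begin{multline}\label{pathdec}
1_{\{T\in I\}}\iint\mu_D(x,y)\,dx\,dy\\
=\int\nu(dz)\iint\mu_{D_{\phi(z)}}(x,h_z)\oplus\mu_{D_{\phi(z)}}(h_z,y)\,dx\,dy .
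\end{multline}

\subsection{Hadamard's formula}

For $s<t$ and $x,y\in D_t$, let
$\Gamma_{s,t}(x,y)=\mu_D(x,y)[T\in I\cap(s,t]]$. Since
$G_r(x,y)=\mu_D(x,y)[T>r]$, off the diagonal we have
\[
\Gamma_{s,t}=G_s-G_t-\sum_{r\in J\cap(s,t]}(G_{r-}-G_r).
\]
By (\ref{pathdec}), for almost every $(x,y)\in D_t\times D_t$,
\begin{equation}\label{hadamard}
\Gamma_{s,t}(x,y)=\int_{\{s<\phi\le t\}}h_z(x)h_z(y)\,\nu(dz).
\end{equation}
In each variable, both sides have the mean value property on balls
$U\Subset D_t$. For the left side this follows from (\ref{exit}), because a
path with $T\le t$ leaves $U$ before it attains its minimum. Hence
(\ref{hadamard}) holds for all $x,y\in D_t$. This is the formula in
Theorem \ref{main}(i).

The uniqueness stated there is contained in the next proposition. It shows
that one can find $\nu$ and $h$ by differentiating the Green's function, with
no need to check minimality or the existence of poles.

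\begin{proposition}\label{uniqueness}
Let $(\Theta,m)$ be a $\sigma$-finite measure space. Let $t_\theta\in I$, and
let $k_\theta\not\equiv0$ be nonnegative and harmonic in $D_{t_\theta}$, both
depending measurably on $\theta$. Suppose that for all $s<t$ and all distinct
$x,y\in D_t$,
\[
\Gamma_{s,t}(x,y)=\int_{\{s<t_\theta\le t\}}k_\theta(x)k_\theta(y)\,m(d\theta).
\]
Then for $m$-almost every $\theta$ there are $c_\theta\in(0,\infty)$ and
$z_\theta\in D$ such that $\phi(z_\theta)=t_\theta$ and
$k_\theta=c_\theta h_{z_\theta}$. The image of $c_\theta^2\,m(d\theta)$ under
$\theta\mapsto z_\theta$ is $\nu$.
\end{proposition}

\Pf By the mean value property, the hypothesis also holds for $x=y$. Let
$\tilde Q_\theta=\int f(x)\mu_{D_{t_\theta}}(x,k_\theta)\,dx$, with mass
$c_\theta=\int fk_\theta\in(0,\infty]$. Consider the two measures
\[
\Lambda=\int\delta_{\phi(z)}\otimes Q_z\otimes Q_z\,\nu(dz),\qquad
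\tilde\Lambda=\int\delta_{t_\theta}\otimes\tilde Q_\theta\otimes
\tilde Q_\theta\,m(d\theta)
\]
on triples $(r,\gamma,\gamma')$. Let $U\Subset D$. By (\ref{hpath}),
(\ref{hadamard}) and the hypothesis, they give the same law to
$(r,\gamma[0,\tau_U],\gamma'[0,\tau_U])$ on the event that $U\Subset D_r$ and
both paths start in $U$. Enumerate the rational balls, and let $U_n(r)$ be the
union of those among the first $n$ whose closure lies in $D_r$. It takes
finitely many values as $r$ varies, so the preceding statement also holds with
$U=U_n(r)$. Since $U_n(r)$ increases to $D_r$, we conclude that
$\tilde\Lambda=\Lambda$.

In particular $\int c_\theta^2\,dm\le1$, so $c_\theta<\infty$ almost
everywhere. Under $\Lambda$, the two paths have finite lifetimes and a common
endpoint, at which $\phi=r$. The same is therefore true under
$\tilde Q_\theta\otimes\tilde Q_\theta$, with $r=t_\theta$, for almost every
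$\theta$. Two independent random variables that are almost surely equal are
constant, so this endpoint is a fixed point $z_\theta$. Comparing the laws of
the endpoint under $\Lambda$ and $\tilde\Lambda$ gives the statement about
$\nu$. Finally, (\ref{limit}) is an almost sure statement under $\Lambda$, so
for $\tilde Q_\theta$-almost every path,
$w_{t_\theta}(\gamma(s))\to\int\chi fh_{z_\theta}$. Apply
Lemma \ref{identify} with $\chi=1_C$ for all dyadic cubes $C$. This gives
$k_\theta=c_\theta h_{z_\theta}$.
\endpf

\subsection{The loop measure and the loop soup}

\begin{proposition}\label{loops}
As measures on unrooted loops,
\[
1_{\{T\in I\}}\,\loopm_D=\int\beta_{D_{\phi(z)}}(h_z)\,\nu(dz).
\]
\end{proposition}

\Pf By (\ref{pathdec}), for almost every $(x,y)$, the law of $T$ under
$\mu_D(x,y)$, restricted to $I$, is the image of $h_z(x)h_z(y)\nu(dz)$ under
$\phi$. This law has no atoms. Hence, for almost every loop in
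(\ref{twopiece}) with $T\in I$, exactly one of the two pieces attains the
minimum, and the other one stays in $D_T$. Exchanging the pieces changes
neither the measure nor the unrooted loop. So we may assume that the first
piece attains the minimum, and multiply by $2$. Apply (\ref{pathdec}) to that
piece. Writing $\Omega=D_{\phi(z)}$, we get
\[
1_{\{T\in I\}}\,t_\gamma^2\,\loopm_D
=2\int\nu(dz)\iint\mu_\Omega(x,h_z)\oplus\mu_\Omega(h_z,y)\oplus
\mu_\Omega(y,x)\,dx\,dy .
\]
Moving the first of the three paths to the end does not change the unrooted
loop. By (\ref{bub2}), the right side is then
$t_\gamma^2\int\beta_{D_{\phi(z)}}(h_z)\,\nu(dz)$.
\endpf

\noindent{\bf Proof of Theorem \ref{main}.} The pair $(\nu,h)$ is that of
Proposition \ref{williams}, and (i) was proved above.

Under $\beta_{D_{\phi(z)}}(h_z)$, the function $\phi$ attains its minimum on
the loop only at the root $z$. Rooting a loop at its minimum therefore undoes
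the operation of forgetting the root. Part (ii) now follows from
Proposition \ref{loops} and the mapping theorem for Poisson processes.

For (iii), fix $t\in J$. By (F2) and the strong Markov property, a Brownian
motion started from almost any point, if it visits $\R^d\setminus D_t$, does
so infinitely often immediately after its first visit. By (\ref{free}),
$\PP$-almost every path with $T=t$ is thus outside $D_t$ at infinitely many
times. By (\ref{twopiece}) the same holds for loops. Since $J$ is countable,
(iii) follows.
\endpf

\subsection{Curves}

\noindent{\bf Proof of Theorem \ref{curves}.} Removing the point $\eta(0)$
from $D$ affects neither the loop measure nor the Green's function at other
points. So we may regard $(D_t)$ as an exploration, and $\phi(z)$ is the first
time at which $\eta$ visits $z$. The set $\{\phi=t\}$ is contained in
$\{\eta(t)\}$ and is polar. Hence $J=\emptyset$ by Lemma \ref{atoms}. Let
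$\alpha$ be the image of $\nu$ under $\phi$, which is atomless, and let
$h^t=h_{\eta(t)}$. Since $z=\eta(\phi(z))$ whenever $\phi(z)<\infty$, the
first part of the theorem is Theorem \ref{main} in the variable $t=\phi(z)$.

For the last part, write $G=G_{\R^d}$. The capacity of $K=\eta[0,t]$ is the
mass of the measure $e_K$ on $K$ for which $Ge_K(x)$, $x\notin K$, is the
probability of hitting $K$ from $x$. Take $R$ so large that
$K\subset\{|x|<R\}$. Let $e_R$ be the uniform measure on $\{|x|=R\}$,
normalized so that $Ge_R=1$ on the ball. With $\tau=\tau_{D_t}$,
\[
G(x,y)-G_t(x,y)=\E^x[G(B_\tau,y);\tau<\infty].
\]
The integral of the right side against $e_R\otimes e_R$ is
$\langle e_R,Ge_K\rangle=\Cp(K)$. So (\ref{rankone}) gives
\begin{equation}\label{capacity}
\Cp(\eta[0,t])=\int_0^t\Big(\int h^r\,de_R\Big)^2\alpha(dr).
\end{equation}
As $h^r$ is nonnegative and harmonic near infinity, B\^ocher's theorem and the
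Kelvin transform give $h^r(x)=b_r+(c_r+o(1))\,G(x,0)$ as $x\to\infty$, with
$b_r\ge0$. Moreover $\int h^r\,de_R=b_r\,e_R(\R^d)+c_r$. Letting $R\to\infty$
in (\ref{capacity}), Fatou's lemma shows that $b_r=0$ for $\alpha$-almost
every $r$. Then $c_r=\int h^r\,de_R>0$, because $D_r$ is connected. Replace
$h^r$ by $h^r/c_r$ and $\alpha(dr)$ by $c_r^2\,\alpha(dr)$. This changes
neither (\ref{rankone}) nor the intensity, and (\ref{capacity}) becomes
$\alpha(0,t]=\Cp(\eta[0,t])$.
\endpf

\subsection{Loewner chains}\label{loewner}

We end by checking that Theorem \ref{main} contains the planar formulas. The
only purpose of this subsection is comparison with earlier work.

Let $\psi:\Omega\to\Omega'$ be conformal, acting on paths with the Brownian
time change, and suppose that $h$ and $h\circ\psi^{-1}$ both have poles. Then
\begin{equation}\label{conformal}
\psi\circ\beta_\Omega(h)=\beta_{\Omega'}(h\circ\psi^{-1}).
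\end{equation}
This is the argument used for the loop measure in \cite{LW}. By (\ref{bub1}),
the weight $1/t_\gamma$ in (\ref{bubble}) can be replaced by
$|\psi'(x)|^2/t_{\psi\circ\gamma}$. One then changes variables, using
$\psi\circ\mu_\Omega(x,h)=\mu_{\Omega'}(\psi(x),h\circ\psi^{-1})$.

For $\xi\in\R$, let $H_\xi(x)={\rm Im}(x)/(\pi|x-\xi|^2)$ be the Poisson
kernel of the half-plane $\Half$. The bubble measure of \cite{LW} is
$\bub_\Half(\xi)=\lim_{\epsilon\to0}(\pi/\epsilon)\,
\mu_\Half(\xi+i\epsilon,H_\xi)$. Cut the measures on the right at a time at
which the path is in a given compact subset of $\Half$, using (\ref{cut}).
Since $\mu_\Half(\xi+i\epsilon,x)/(2\epsilon)\to\mu_\Half(H_\xi,x)$
\cite[\S3.2]{LW}, comparison with (\ref{bub1}) gives
\begin{equation}\label{normal}
\bub_\Half(\xi)=2\pi\,\beta_\Half(H_\xi).
\end{equation}

Now let $(D_t)$ be an exploration of $\Half$ with conformal maps
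$g_t:D_t\to\Half$ such that, for $x\in D_t$,
\[
g_t(x)=x+\int_0^t\!\!\int_\R\frac{2\,\ell_r(d\xi)}{g_r(x)-\xi}\,dr ,
\]
where $(\ell_r)$ is a measurable family of probability measures on $\R$.
Differentiating
$G_r(x,y)=\pi^{-1}\log\big(|g_r(x)-\overline{g_r(y)}|/|g_r(x)-g_r(y)|\big)$
in $r$, we find for distinct $x,y\in D_t$ that
\[
G_s(x,y)-G_t(x,y)
=4\pi\int_s^t\!\!\int_\R H_\xi(g_r(x))H_\xi(g_r(y))\,\ell_r(d\xi)\,dr .
\]
This is continuous in $s$, so it equals $\Gamma_{s,t}(x,y)$. Since $J$ is
countable, Proposition \ref{uniqueness} applies with
$\theta=(r,\xi)\in I\times\R$ and $k_\theta=H_\xi\circ g_r$. Combining it with
Proposition \ref{loops}, (\ref{conformal}) and (\ref{normal}), we get
\[
1_{\{T\in I\}}\,\loopm_\Half
=2\int_0^\infty\!\!\int_\R g_r^{-1}\circ\bub_\Half(\xi)\,\ell_r(d\xi)\,dr .
\]

For a simple curve $\eta$ as in \cite{LW}, with half-plane capacity $2t$ at
time $t$, $J$ is empty and $\ell_r$ is the point mass at $g_r(\eta(r))$. Map
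the loop found at time $r$ by $g_r-g_r(\eta(r))$. The resulting loops form a
Poisson point process with intensity $2\lambda\,dr\otimes\bub_\Half(0)$. This
is \cite[Theorem 1]{LW}, except that the arXiv text states it with $\lambda$
in place of $2\lambda$. The missing factor comes from the last display in the
proof of Proposition 7 there, where the constant is
$\frac12\cdot\frac2\pi=\frac1\pi$ rather than $\frac1{2\pi}$.

\end{document}
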